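# Gaugino Condensation with Prescribed Gauge Groups in Flux Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** In F-theory on $K3\times K3$, flux can freeze the 7-branes at a point of enhanced symmetry and leave a pure $\mathcal N=1$ gauge theory. We ask which gauge algebras arise when the flux is supersymmetric, lifts every complex structure modulus, and obeys the tadpole bound. We show that up to rank 13 the only restriction is geometric. Every simply-laced semisimple algebra of rank at most 12 occurs as the full non-abelian gauge algebra. So does every one of rank 13, apart from two which exist on no elliptic $K3$. We also obtain every simple ADE algebra of rank at most 18, and a vacuum of flux charge 13 with no non-abelian symmetry. The construction uses fluxes of rank four, whose charge grows only like the square root of the level of the Wilson line they freeze.

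## 1. Introduction and Review

Gaugino condensation on 7-branes is one of the standard ways to generate a potential for Kähler moduli [1]. It requires the branes to coincide and their matter fields to be heavy. Görlich, Kachru, Tripathy and Trivedi [2] showed that flux can arrange both at once. They worked in F-theory on $K3_1\times K3_2$, with $K3_2$ elliptically fibered. Their two supersymmetric fluxes freeze all complex structure moduli, at the gauge groups $E_8^2\times SU(2)^2$ and $SO(8)^4$.

The flux $G$ is an integral class. It generates a superpotential and is limited by the tadpole condition [3]:

$$W=\int G\wedge\Omega_1\wedge\Omega_2,\qquad N_{D3}+N_{\rm flux}=24,\qquad N_{\rm flux}=\tfrac12\int G\wedge G. \tag{1.1}$$

The list of ADE types on elliptic $K3$ surfaces is known [4]. The question is how much of it survives (1.1).

Two lines of later work bear on this. The first keeps the form $G={\rm Re}(\gamma\,\Omega_1\wedge\bar\Omega_2)$ used in [2], which forces both surfaces to be attractive, that is, of Picard number 20. These fluxes were classified in [5,6], and their gauge groups were surveyed by computer in [7]. That survey found that non-abelian symmetry is always present for $N_{\rm flux}\le24$, and can first be avoided at $N_{\rm flux}=30$. It also found every simple ADE algebra of rank at most 18 among the factors that occur.

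The second line allows more general fluxes. Supersymmetric solutions in the orientifold limit were described in [8]. An eigenvalue criterion for vacua was given in [9], with examples in which one or two D7-branes leave an orientifold plane. Vacua with $W=0$ on surfaces with complex multiplication, and their moduli masses, were studied in [10]. These works do not determine which gauge algebras fit within the tadpole.

We call an ADE type $R$ **realized** if there is an integral flux with the following properties.

- $K3_1$ is smooth, and the reducible fibers of $K3_2$ have total type exactly $R$.
- $G$ is primitive, of type $(2,2)$, and orthogonal to the section and all fiber components. In particular it induces no gauge flux on the stacks.
- The Hessian of $W$ in all $20+18$ complex structure moduli is nondegenerate.
- $N_{\rm flux}\le24$.

We will establish five statements.

1) Every ADE type of rank at most 12 is realized.

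2) A type of rank 13 is realized if and only if it is neither $A_1^{13}$ nor $A_2A_1^{11}$.

3) Every algebra left unbroken by a single Wilson line in $Spin(32)/\mathbb Z_2$ is realized. These reach rank 16.

4) A simple ADE algebra is realized if and only if its rank is at most 18.

5) The empty type is realized with $N_{\rm flux}=13$.

Here $A_2A_1^{11}$ means $A_2\oplus 11A_1$, and so on. The "only if" parts are immediate. The two excluded types need singular fibers of total Euler number at least 26 and 25, while $K3$ has Euler number 24. Rank above 18 would need Picard number above 20. Statements 1) and 2) cover 840 nonzero types. Statement 5) shows that the threshold of 30 in [7] is a property of the restricted class of fluxes.

There is a simple reason why so much fits. In [2] the branes are placed at a Wilson line of order two, and the flux is doubled to keep it integral. For order $m$ this costs a charge of order $m^2$. However, if the Wilson line satisfies a level matching condition, only one flux direction needs to be divisible by $m$. A flux of rank four can spread this cost over all its eigenvalues, and the charge drops to about $2\sqrt m$. Levels as large as 137 then fit within the tadpole.

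In §2 we give conditions which guarantee a supersymmetric vacuum with massive moduli. In §3 we construct the fluxes. In §4 we give the simplest example and a general way to separate branes, and in §5 we prove statements 1)–4). The resulting superpotential is described in §6, and open questions in §7. A counting argument and a finite list of cases are placed in the appendices.

## 2. General Conditions for Supersymmetry and Stabilization

Write $H^2(K3_2,\mathbb Z)=U\oplus\Gamma^{2,18}$, where $U$ is spanned by the fiber and the section. Since the lattices are unimodular, an integral flux orthogonal to $U$ is the same as a homomorphism

$$g:H^2(K3_1,\mathbb Z)\to\Gamma^{2,18},\qquad g(x)=\int_{K3_1}G\wedge x .$$

With $g^\dagger$ the adjoint and $N=g^\dagger g$, we have $N_{\rm flux}=\frac12{\rm tr}\,N$. Describing vacua by the eigenspaces of $N$ follows [9].

Suppose that $g$ vanishes on the orthogonal complement of a nondegenerate sublattice $T$, and that one of the following holds.

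(A) $T$ has signature $(2,2)$. On $T$, the operator $N$ has two positive, irrational, Galois conjugate eigenvalues $\lambda,\lambda'$. Their eigenspaces are a positive and a negative plane respectively.

(B) $T$ is positive definite of rank two, and $N=\lambda>0$ on $T$.

Choose a null vector $\Omega_1$ in the complexified $\lambda$-eigenspace with $\Omega_1\cdot\bar\Omega_1=1$, and put $\Omega_2=g\Omega_1/\sqrt\lambda$. Then $\Omega_2$ is null, $\Omega_2\cdot\bar\Omega_2=1$, and $g^\dagger\Omega_2=\sqrt\lambda\,\Omega_1$. By surjectivity of the period map, these are periods of $K3$ surfaces. The map $g$ respects the Hodge decompositions, so $G$ is of type $(2,2)$.

An integral class orthogonal to $\Omega_1$ is orthogonal to the $\lambda$-eigenspace. In case (A) it is then also orthogonal to the Galois conjugate eigenspace. The same holds on $K3_2$, so in both cases

$${\rm Pic}(K3_1)=T^\perp,\qquad {\rm Pic}(K3_2)=(gT)^\perp . \tag{2.1}$$

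Both lattices contain positive vectors, so both surfaces are projective. Ample classes are annihilated by $g$ and $g^\dagger$. Hence $G$ is primitive for Kähler classes at which $K3_1$ is smooth.

Since $U\subset{\rm Pic}(K3_2)$, the second surface is elliptic with a section. Its ADE type is the root system of the frame lattice $(gT)^\perp\cap\Gamma^{2,18}$ [4,11]. By (2.1), $G$ is orthogonal to every fiber component.

Nearby periods are $\Omega_i+\chi_i-\frac12(\chi_i\cdot\chi_i)\bar\Omega_i$, with $\chi_i$ of type $(1,1)$ and $\chi_2\perp U$. Substituting in (1.1) gives exactly

$$W=g\chi_1\cdot\chi_2-\frac{\sqrt\lambda}{2}\,(\chi_1\cdot\chi_1+\chi_2\cdot\chi_2). \tag{2.2}$$

In orthonormal bases, the Hessian in case (A) has singular values $\sqrt\lambda$ (34 times) and $|\sqrt\lambda\pm\sqrt{\lambda'}|$ (twice each). In case (B) all 38 equal $\sqrt\lambda$. None vanishes.

To realize $R$, it is therefore enough to find $g$ of type (A) or (B) with ${\rm tr}\,N\le48$ whose frame lattice has root system $R$.

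## 3. The Fluxes in More Detail

### 3.1 Wilson lines

Let $\Lambda$ be the positive definite lattice $E_8\oplus E_8$ or $D_{16}^+$. Then $\Gamma^{2,18}=U\oplus U\oplus\Lambda(-1)$. Take null vectors $e_1,f_1,e_2,f_2$ spanning $U\oplus U$, with $e_i\cdot f_j=\delta_{ij}$. Products of vectors of $\Lambda$ below use the positive form.

As in [2], two Wilson lines $y_1,y_2\in\Lambda\otimes\mathbb Q$ define a rational isometry $\tau$. It fixes $e_1,e_2$ and acts by

$$\begin{aligned}
\tau f_1&=f_1+y_1+\tfrac12y_1^2\,e_1+(y_1\cdot y_2)\,e_2,\\
\tau f_2&=f_2+y_2+\tfrac12y_2^2\,e_2,\\
\tau x&=x+(x\cdot y_1)\,e_1+(x\cdot y_2)\,e_2\qquad(x\in\Lambda).
\end{aligned}$$

The integral vectors orthogonal to $\tau(U\oplus U)$ are the $\tau x$ with $x\in\Lambda$ and $x\cdot y_i\in\mathbb Z$. Their root system is

$$\Phi(y_1,y_2)=\{\alpha\in\Lambda:\ \alpha^2=2,\ \ \alpha\cdot y_1\in\mathbb Z,\ \ \alpha\cdot y_2\in\mathbb Z\}.$$

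For $m_2\mid m_1$, we say that the pair has **level** $(m_1,m_2)$ if

$$m_iy_i\in\Lambda,\qquad \tfrac12m_iy_i^2\in\mathbb Z,\qquad m_1\,y_1\cdot y_2\in\mathbb Z. \tag{3.1}$$

This says precisely that $m_1\tau f_1$ and $m_2\tau f_2$ are integral. It has the form of the level matching condition for heterotic orbifolds [12]. We do not require the level to be minimal. Level $(m,1)$ will always be used with $y_2=0$.

### 3.2 Fluxes of rank four

Identify $U\oplus U$ with the integer $2\times2$ matrices through

$$x=x_{11}f_1+x_{22}e_1+x_{12}f_2-x_{21}e_2 .$$

The inner product is ${\rm tr}(x\bar z)$, where the bar denotes the adjugate. The adjoint of $x\mapsto LxM$ is $x\mapsto\bar Lx\bar M$.

Write $[a,b,c]$ for the binary form $au^2+buv+cv^2$. Take positive definite integral forms $\varphi=[a,b,c]$ and $\psi=[a',b',c']$, and define

$$D=4ac-b^2,\qquad D'=4a'c'-b'^2,\qquad q=2ac'+2a'c-bb'.$$

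These are invariant under a simultaneous $SL(2,\mathbb Z)$ change of variables. Suppose that $\varphi(t,1)\equiv\psi(t,1)\equiv0 \pmod m$ for some integer $t$. Moving $(t,1)$ to $(1,0)$, we may assume that $m$ divides both $a$ and $a'$. Now set $g_0(x)=L_1xM_1+L_2xM_2$, with

$$L_1=\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad L_2=\begin{pmatrix}b&-c\\1&0\end{pmatrix},\quad M_1=\begin{pmatrix}-b'&1\\-c'&0\end{pmatrix},\quad M_2=\begin{pmatrix}a'&0\\0&1\end{pmatrix}.$$

The $(1,1)$ entry of $g_0(x)$, which is its $f_1$ coefficient, is always divisible by $m$.

The matrix $X=\bar L_1L_2$ has trace $b$ and determinant $ac$. The matrix $Y=M_2\bar M_1$ has trace $-b'$ and determinant $a'c'$. Hence

$$X=\tfrac12(b+\sqrt D\,I),\qquad Y=\tfrac12(-b'+\sqrt{D'}J),$$

where $I,J$ are real and traceless with $I^2=J^2=-1$. We find

$$g_0^\dagger g_0(x)=(ac'+a'c)\,x+XxY+\bar Xx\bar Y=\tfrac12\big(q\,x+\sqrt{DD'}\,IxJ\big). \tag{3.2}$$

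The involution $x\mapsto IxJ$ is self-adjoint and traceless, so its eigenspaces are two orthogonal planes. Each is preserved by $x\mapsto Ix$, an isometry of square $-1$, and is therefore definite. Since the signature is $(2,2)$, one plane is positive and the other negative. So $g_0$ is of type (A) whenever $DD'$ is not a square and $q>\sqrt{DD'}$. Its eigenvalues are $\frac12(q\pm\sqrt{DD'})$.

We will use the following pairs. In every row $q^2-DD'=4m$, a relation familiar from the theory of Heegner points [13].

| $m$ | $\varphi$ | $\psi$ | $t$ | $DD'$ | $q$ |
|---|---|---|---|---|---|
| 13 | [1,0,1] | [1,3,3] | −5 | 12 | 8 |
| 21 | [1,1,1] | [1,2,6] | −5 | 60 | 12 |
| 29 | [1,0,1] | [2,5,4] | −12 | 28 | 12 |
| 31 | [1,1,1] | [2,7,8] | 5 | 45 | 13 |
| 64 | [1,1,2] | [4,9,6] | 26 | 105 | 19 |
| 85 | [1,0,1] | [4,9,6] | −38 | 60 | 20 |
| 99 | [1,0,2] | [3,7,5] | −14 | 88 | 22 |
| 114 | [1,0,2] | [2,7,8] | 32 | 120 | 24 |
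| 116 | [1,0,4] | [1,5,8] | −24 | 112 | 24 |
| 129 | [1,1,1] | [1,6,14] | 49 | 60 | 24 |
| 137 | [1,0,1] | [4,11,8] | 37 | 28 | 24 |

*Table 1.*

Let $T=U\oplus U$ be a summand of $H^2(K3_1,\mathbb Z)$. Let $\sigma$ fix the $e_i$ and multiply the $f_i$ by a positive integer $\ell$, so that it scales inner products by $\ell$. Our flux is

$$g=\tau\,\sigma\,g_0\ \text{ on }T,\qquad g=0\ \text{ on }T^\perp. \tag{3.3}$$

Its image lies in the integer span of $e_1,\ e_2,\ \ell m\,\tau f_1,\ \ell\,\tau f_2$. It is therefore integral if the Wilson lines have level $(\ell m,\ell)$. Moreover $N=\ell\,g_0^\dagger g_0$, so $g$ is of type (A) and $N_{\rm flux}=\ell q$.

Together with §2 this gives our basic result. **The type $\Phi(y_1,y_2)$ is realized whenever the Wilson lines have one of the levels**

$$(m,1)\ \text{ with $m$ in Table 1},\qquad(42,2),\qquad(58,2),\qquad(39,3). \tag{3.4}$$

## 4. Examples

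### 4.1 The simplest example

Let $\rho$ be the Weyl vector of $E_8$, with $\rho^2=620$. Take $y_1=(\rho,\rho)/31$ and $y_2=0$. Then $\frac{31}2y_1^2=20$, so the level is $(31,1)$.

For a positive root $\alpha$ of $E_8$, the product $\alpha\cdot\rho$ is its height, which lies between 1 and 29. No root survives. All fibers of $K3_2$ are irreducible, all complex structure moduli are massive, and $N_{\rm flux}=13$. This proves statement 5).

### 4.2 Separating branes

Start with Wilson lines of level $(\ell_1,\ell_2)$ and root system $\Phi$, which we call the parent. Let $R$ be a subdiagram of the Dynkin diagram of $\Phi$, of rank $16-k$ with $k\ge3$. The roots of $\Phi$ outside $R$ cut out hyperplanes in the real $k$-dimensional space $R^\perp$. Let $H$ be the number of distinct ones.

Let $p\ge19$ be a prime not dividing $\ell_1$, and suppose that

$$H\le\tfrac12(p-1)\ \text{ if }k=3,\qquad H\le p-1\ \text{ if }k\ge4. \tag{4.1}$$

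Appendix A shows that there is then a vector $v\in\Lambda$ such that, modulo $p$,

$$v^2\equiv0,\qquad v\cdot\alpha\equiv0\ \ (\alpha\in R),\qquad v\cdot\alpha\not\equiv0\ \ (\alpha\in\Phi\setminus R). \tag{4.2}$$

Such vectors are the starting point of Kneser's neighbor construction [14].

Replace $y_1$ by $y_1+v/p$. Since $v^2$ is even and $\ell_2\mid\ell_1$, expanding (3.1) shows that the new pair has level $(p\ell_1,\ell_2)$. Since $p\nmid\ell_1$, a root survives exactly when it lies in $\Phi$ and $p\mid v\cdot\alpha$. The new root system is thus $R$.

We will use the following parents. In each row $(p\ell_1,\ell_2)$ belongs to (3.4), so every $R$ obeying (4.1) is realized.

| $(\ell_1,\ell_2)$ | $p$ | parents in $E_8\oplus E_8$ | parents in $D_{16}^+$ |
|---|---|---|---|
| (1,1) | 137 | $E_8\times E_8$ | $D_{16}$ |
| (3,1) | 43 | $E_6A_2\times E_8$, $\ E_6A_2\times E_6A_2$ | |
| (4,1) | 29 | $E_8\times D_8$, $\ E_8\times E_7A_1$ | $D_{16-2s}D_{2s}$, $\ D_{12-d}A_3D_d$ ($d$ odd) |
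| (6,1) | 19 | $E_6A_2\times D_8$, $\ A_5A_2A_1\times A_5A_2A_1$ | |
| (2,2) | 29 | $E_8\times D_4^2$ | $D_{10}A_1^6$, $\ D_6^2A_1^4$, $\ D_8D_4^2$ |

*Table 2.*

The levels are checked from the following Wilson lines.

- In $E_8$, let $\omega_i$ be the fundamental weights in Bourbaki's labeling. The vectors $\omega_1/2,\ \omega_8/2,\ \omega_7/3,\ \omega_4/6$ leave $D_8,\ E_7A_1,\ E_6A_2,\ A_5A_2A_1$. They have $\frac12y^2=\frac12,\frac14,\frac13,\frac5{12}$.
- In $E_8=D_8^+$, the pair $(1,0^7)$, $(0^4,(\frac12)^4)$ leaves $D_4^2$.
- The level $(4,1)$ parents in $D_{16}^+$ come from $(0^{16-2s},(\frac12)^{2s})$ and $(0^{12-d},(\frac14)^4,(\frac12)^d)$.
- For the last three parents, distribute the sixteen coordinate pairs of $(y_1,y_2)$ over $(0,0),(\frac12,0),(0,\frac12),(\frac12,\frac12)$. The multiplicities are $(10,2,2,2)$, $(6,6,2,2)$ and $(8,4,4,0)$.

Finally we need bounds on $H$, which is additive over the components of $\Phi$. Suppose $R$ has corank $\kappa$ in a given component.

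- For type $A$ or $D$, the hyperplanes are among $x_i=0$ and $x_i=\pm x_j$ in suitable coordinates. There are at most $\kappa^2$ of them.
- For type $E$ there are at most $1,8,19,32$ when $\kappa=1,2,3,4$, by the tables of restricted Weyl arrangements [15]. There are never more than 120.

These numbers are superadditive, so they also bound a reducible parent inside one $E_8$.

## 5. General Gauge Algebras

Throughout, $R$ has rank $r=16-k$.

### 5.1 Algebras from one $SO(32)$ Wilson line

Call $R$ a **pattern** if

$$R=D_d\,D_{d'}\,A_{n_1-1}\cdots A_{n_k-1},\qquad d+d'+\sum n_i=16,\quad n_i\ge1,\quad d,d'\ne1 .$$

Here $D_2=A_1^2$, $D_3=A_3$, and $D_0,A_0$ are empty. These are the algebras of statement 3). We call $d,d'$ the slots and the $n_i$ the blocks.

The subdiagrams of $D_n$ have the same form, with a single slot and total size $n$.

A slot can hold a $D$ component, an $A_3$, or two $A_1$'s. A type without $E$ components is a pattern exactly when the two slots can be filled so that at most $k$ components remain, all of type $A$. The unused coordinates become blocks of size one.

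**The case $k\le3$.** Give the slots the coordinates $0$ and $\frac12$ in $y_1$. Give the blocks distinct coordinates among $\frac18,\frac14,\frac38$. We can arrange that the total size at $\frac18$ and $\frac38$ is even:

- If there are three blocks, or two of equal parity, put two of equal parity there.
- If there are just two, of opposite parity, put only the even one there.
- A single block goes at $\frac14$.

Then $8y_1\in D_{16}$, so the level is $(64,1)$, and the root system is $R$.

**The case $4\le k\le7$.** We use $p=29$. Suppose $S$ is a set of blocks for which $d'+\sum_Sn_i=2s$ is even. Then $R$ is a subdiagram of $D_{16-2s}D_{2s}$, and $H\le|S|^2+(k-|S|)^2$.

For $k=6,7$ we can find such an $S$ with three or four elements, so $H\le25$. If some block is odd, take three other blocks and add the odd one if necessary. If all blocks are even, then $d+d'\le4$, both slots are even, and any three blocks will do.

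For $k=4,5$ any such $S$ gives $H\le25$. One exists unless all blocks are even and $d,d'$ are odd. In that case $\sum n_i\le10$, so two blocks have size 2. These form a subdiagram of the $A_3$ in $D_{12-d'}A_3D_{d'}$, and again $H\le k^2\le25$.

**The case $k\ge8$.** Here we treat every type of rank at most 8 without $E$ components. The type $D_4^2$ is a subdiagram of $E_8\times E_8$ with $H\le64$, so $p=137$ applies. Any other has at most one $D$ component and at most $8\le k$ components. It is therefore a subdiagram of $D_{16}$, and Appendix A constructs $v$ for $p=137$ directly.

This proves statement 3).

### 5.2 The remaining algebras without exceptional factors

Every type of rank 9 or 10 without $E$ components is a pattern. It has at most two $D$ components, so this is clear if it has at most $k$ components. Otherwise it contains at least four $A_1$'s. If it has no $D$ component, two pairs of $A_1$'s fill the slots and leave at most $r-4\le k$ components. If it has one, it is $D_4A_1^6$, which is a pattern.

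Now let $r=11,12,13$, and let $j$ be the number of $A_1$ components.

If $j\ge6$, write $R=XA_1^6$, where $X$ has rank $10-k\le7$. Then $X$ is a subdiagram of $D_{10}$ provided that filling one slot leaves at most $k$ components, all of type $A$. This fails only for $X=A_1^7$, $A_2A_1^5$ and $A_2^3A_1$. The first two give the excluded types, and the third is treated in Appendix B. In all other cases the parent $D_{10}A_1^6$ works with $p=29$, since $H\le k^2$.

If $j\le5$, there are 49 types which are not patterns. Appendix B lists them and realizes each one.

### 5.3 Algebras with an exceptional factor

Every type of rank at most 6 is a subdiagram of $E_8$, with six exceptions. These are subdiagrams of other parents:

$$A_1^5,\ D_4A_1^2,\ A_3A_1^3\subset D_8,\qquad A_2A_1^4\subset E_7A_1,\qquad A_2^3\subset E_6A_2,\qquad A_1^6\subset D_4^2 .$$

The subdiagrams of $E_8$ of rank 7 are

$$E_7,\quad D_7,\quad A_7,\quad A_6A_1,\quad A_4A_2A_1,\quad A_4A_3,\quad D_5A_2,\quad E_6A_1 .$$

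Let $R$ have an $E$ component and $r\le13$. Suppose first that $R=X_1X_2$, where $X_1$ is $E_8$, $E_7$, $E_6$ or $E_6A_1$, and $X_2$ has rank at most 6. Place $X_1$ in the first $E_8$.

If $X_2$ is a subdiagram of $E_8$, take $p=137$. Then $H\le19$ for $k=3$, and $H\le8+120$ in general.

Otherwise use the parent displayed above for $X_2$, with $p=29$ or $43$. For $k=3$ either the coranks are 1 and 2, or $R=E_8A_1^5$. In both cases $H\le9$. For $k\ge4$ we have $H\le8+9$. So (4.1) holds throughout.

The only types left are $E_6X$, where $X$ has rank 7 and no $A_1$ component. There are eight.

- For $X=E_7,D_7,A_7,A_4A_3,D_5A_2$, use $E_8\times E_8$.
- For $X=D_4A_3$, use $E_8\times D_8$.
- For $X=A_5A_2$, use $E_6A_2\times E_8$, with $X$ in the first factor.
- For $X=A_3A_2^2$, use $E_6A_2\times E_8$, with $R=(E_6A_2)(A_3A_2)$.

The first seven have $H\le9$. The last has $H\le19$ and $p=43$. This completes statements 1) and 2).

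### 5.4 Simple algebras

The types $A_{14},A_{15},D_{14},D_{15},D_{16}$ are patterns. It remains to treat $A_{16},A_{17},A_{18},D_{17},D_{18}$.

We use the following standard gluing. Let $P$ be an even positive definite lattice of rank $n$, and $T$ an even lattice of signature $(2,18-n)$ with the same discriminant form. Then $P(-1)$ and $T$ are mutual orthogonal complements in $\Gamma^{2,18}$. We embed $T$ in $H^2(K3_1,\mathbb Z)$ in the same way.

For $A_{16}$, take $T=U\oplus K$. Here $K$ has a basis $x,z$ with $x^2=2$, $x\cdot z=5$, $z^2=4$. Its discriminant group is $\mathbb Z_{17}$, with a generator of norm $-2/17$. Three times this generator has norm $16/17$ modulo 2, as for $A_{16}$. With $e,f$ the null basis of $U$, put

$$G=e\otimes x-x\otimes e+f\otimes z-z\otimes f .$$

Then $g^\dagger=-g$, and $Ne=5e+4f$, $Nf=2e+5f$. The vectors $u_\pm=e\pm\sqrt2f$ have eigenvalues $5\pm2\sqrt2$ and norms $\pm2\sqrt2$. Each $gu_\pm$ is orthogonal to $u_\pm$, with the same eigenvalue and a norm of the same sign. So (A) holds, with $N_{\rm flux}=10$.

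For the other four, attractive vacua of the known kind [5,6] suffice. If $T$ has rank two and basis $x,z$, the flux $x\otimes z-z\otimes x$ is of type (B) with $N_{\rm flux}=\det T$. We take

| $R$ | $P$ | $T$ | $N_{\rm flux}$ |
|---|---|---|---|
| $A_{17}$ | $A_{17}^{+}\oplus\langle4\rangle$ | $\langle2\rangle\oplus\langle4\rangle$ | 8 |
| $D_{17}$ | $D_{17}\oplus\langle4\rangle$ | $\langle4\rangle\oplus\langle4\rangle$ | 16 |
| $A_{18}$ | $A_{18}$ | $\left(\begin{smallmatrix}2&1\\1&10\end{smallmatrix}\right)$ | 19 |
| $D_{18}$ | $D_{18}$ | $\langle2\rangle\oplus\langle2\rangle$ | 4 |

Here $A_{17}^+$ is the overlattice of index three. Its new cosets have minimal norm 4, so it has no new roots.

The discriminant forms agree in each row. The generators for $A_{17}^+$ and $D_{17}$ have norms $\frac52\equiv\frac12$ and $\frac{17}4\equiv\frac14$ modulo 2. For $A_{18}$ we have $\frac{18}{19}=3^2\cdot\frac2{19}$. The two spinor classes of $D_{18}$ have norm $\frac92\equiv\frac12$ and are orthogonal modulo 1. This proves statement 4).

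## 6. The Nonperturbative Superpotential

The passage to four-dimensional physics is the same as in [2]. Each stack wraps $K3_1$, and different stacks do not meet. With no gauge flux, the light charged matter is one adjoint chiral multiplet $\phi$ per stack.

The Cartan components of $\phi$ are the components of $\chi_2$ along the roots of $R$. These are annihilated by $g^\dagger$. By (2.2) their superpotential is a nonzero multiple of $\sqrt\lambda\,{\rm Tr}\,\phi^2$, and gauge invariance extends this to the whole adjoint. All the adjoints thus acquire a common mass $\mu\propto\sqrt\lambda$.

Below this scale the non-abelian theory is pure $\mathcal N=1$ Yang–Mills with algebra $R$. The vacua (3.3) also have $16-r$ abelian vector multiplets, with no massless charged matter. Any D3-branes needed for the tadpole are placed away from the stacks.

Gaugino condensation then gives, at large volume,

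$$W_{\rm np}=\mu\sum_iC_i\,e^{-S/h_i}.$$

The sum runs over the simple factors of $R$, and $h_i$ are their dual Coxeter numbers. The holomorphic gauge coupling $S$ is set by the volume of $K3_1$. We have not computed the constants $C_i$.

What is new is that the exponents can be prescribed. For example, the racetrack $SU(n)\times SU(n+1)$ occurs for every $2\le n\le7$, with no other condensing factor and with vanishing flux superpotential.

## 7. Discussion

Up to rank 13, the tadpole excludes no gauge algebra that the geometry allows. For ranks 14 to 17 we have only the patterns and the simple algebras, and a full classification remains open. At rank 18 the surface $K3_2$ is attractive, and the finite lists of [5,6] apply.

We have not shown that 13 is the least charge compatible with the absence of non-abelian symmetry. Our fluxes also leave the Kähler classes within the Picard lattices, and the D3-brane positions, unfixed. They therefore do not address the version of the tadpole problem in [16], where the flux must fix the Kähler shape moduli as well.

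Finally, the saving in (3.3) came from meeting a quantization condition through the determinant of a flux, while the tadpole only measures its trace. It would be interesting to find a similar mechanism on fourfolds of full $SU(4)$ holonomy.

## Appendix A. Isotropic Vectors Modulo $p$

We prove that (4.1) implies (4.2). A lattice of rank at most 14 generated by roots is a root lattice, so its determinant has no prime factor above 13. This applies to $\mathbb ZR$ and to $\mathbb ZR+\mathbb Z\alpha$ for $\alpha\in\Phi\setminus R$.

Consequently the orthogonal complement $V$ of $R$ in $\Lambda/p\Lambda$ is nondegenerate of dimension $k$. Each $\alpha$ cuts out a nondegenerate hyperplane in $V$.

Suppose $\alpha$ and $\beta$ give the same real hyperplane. Then $\mathbb ZR+\mathbb Z\alpha$ and $\mathbb ZR+\mathbb Z\beta$ have index prime to $p$ in their sum, so they give the same hyperplane in $V$. We must therefore avoid at most $H$ hyperplanes.

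For $k=3$ the isotropic lines form a smooth conic with $p+1$ points. Each hyperplane removes at most two, and $2H<p+1$.

For $k\ge4$, let $I_k$ be the number of nonzero isotropic vectors in a nondegenerate space of dimension $k$. It equals $p^{k-1}-1$ for odd $k$, and $p^{k-1}-1\pm(p-1)p^{k/2-1}$ for even $k$. For either choice of sign,

$$I_k-(p-1)I_{k-1}\ \ge\ p^{k-2}+p-2-\begin{cases}(p-1)\,p^{k/2-1},&k\text{ even},\\ (p-1)^2\,p^{(k-3)/2},&k\text{ odd}.\end{cases}$$

The right side is positive. So $p-1$ hyperplanes cannot cover the isotropic vectors, and (4.2) has a solution.

For the parent $D_{16}$ with $p=137$ and $8\le k\le16$, we argue directly. Identify $\Lambda/p\Lambda$ with $\mathbb F_p^{16}$. Let $v$ vanish on the slot and take the value $x_i$ on the $i$-th block. We need the $x_i$ to be nonzero and distinct up to sign, with $\sum n_ix_i^2=0$.

Choose $x_3,\dots,x_k$ nonzero and distinct up to sign, with $\sum_{i\ge3}n_ix_i^2=-c\ne0$. This can be arranged by changing $x_k$ if necessary. The conic $n_1x_1^2+n_2x_2^2=c$ has at least $p-1=136$ points.

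Each of $x_1,x_2$ has $2k-3$ forbidden values, and each value removes at most two points. The conditions $x_1\ne\pm x_2$ remove at most four more. The total is at most $8k-8\le120$, so a solution remains.

## Appendix B. The Types Which Are Not Patterns

Write $R=YA_1^j$, where $Y$ has no $A_1$ or $E$ component and $j\le5$. Running through the partitions of $r-j$ and applying the slot criterion of §5.1 gives the following non-patterns.

At rank 11 there is only $A_2^5A_1$. At rank 12 there are six:

$$A_2^5A_1^2,\quad A_3A_2^4A_1,\quad A_5A_2^3A_1,\quad A_4A_2^4,\quad A_2^6,\quad D_4^3 .$$

At rank 13 there are 42:

| $j$ | $Y$ |
|---|---|
| 5 | $A_4A_2^2,\ A_3^2A_2,\ A_2^4,\ D_6A_2,\ D_5A_3,\ D_4A_4,\ D_4A_2^2,\ D_4^2$ |
| 4 | $A_3A_2^3,\ D_5A_2^2,\ D_4A_3A_2,\ D_5D_4$ |
| 3 | $A_6A_2^2,\ A_4^2A_2,\ A_4A_2^3,\ A_2^5,\ A_3^2A_2^2,\ D_4A_2^3,\ D_4^2A_2$ |
| 2 | $A_5A_2^3,\ A_3A_2^4$ |
| 1 | $A_8A_2^2,\ A_6A_4A_2,\ A_5^2A_2,\ A_4^3,\ A_6A_2^3,\ A_4^2A_2^2,\ A_4A_2^4,\ A_2^6,\ A_5A_3A_2^2,\ A_3^2A_2^3,\ D_6A_2^3,\ D_4A_4A_2^2,\ D_4A_2^4,\ D_4^3$ |
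| 0 | $A_7A_2^3,\ A_5A_4A_2^2,\ A_5A_2^4,\ A_4A_3A_2^3,\ A_3A_2^5,\ D_5A_2^4,\ D_5D_4^2$ |

All but three of these 49 types are subdiagrams of parents in Table 2. The parentheses below show which part lies in which factor.

| Parent | Types |
|---|---|
| $E_8\times E_8$ | $(A_6A_1)(A_2^2A_1^2)$; $\ (A_4A_2A_1)(X)$ with $X=A_4A_1^2,\ A_2^2A_1^2,\ A_6,\ A_4A_2,\ D_4A_2$ |
| $E_6A_2\times E_8$ | $(A_2^3A_1)(X)$ with $X=A_2^2A_1^2,\ A_3A_2A_1,\ A_5A_1,\ A_3^2,\ A_6,\ A_4A_2,\ D_6,\ D_4A_2$ |
| $E_6A_2\times E_8$ | $(A_5A_2)(X)$ with $X=A_3A_2A_1,\ A_5A_1,\ A_4A_2$ |
| $E_6A_2\times E_8$ | $(A_2^3)(X)$ with $X=A_4A_3,\ A_7,\ D_5A_2,\ A_2^2A_1^2,\ A_3A_2A_1,\ A_5A_1,\ A_4A_2,\ A_2^2A_1$ |
| $E_6A_2\times E_6A_2$ | $(A_2^3)(X)$ with $X=A_2^3A_1,\ A_5A_2,\ A_2^3$ |
| $E_8\times E_7A_1$ | $(A_4A_2A_1)(A_2A_1^4)$ |
| $E_6A_2\times D_8$ | $(A_2^3A_1)(D_4A_1^2)$ |
| $A_5A_2A_1\times A_5A_2A_1$ | $(A_2^3A_1)(A_2A_1^4)$ |
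| $D_6\times D_6\times A_1^4$ | $(A_3A_2)(A_3A_2)(A_1^3)$; $\ (A_3A_2)(X)(A_1^4)$ with $X=A_3A_1,\ A_2^2,\ D_4$ |
| $D_6\times D_6\times A_1^4$ | $(D_5)(X)(A_1^4)$ with $X=A_3A_1,\ A_2^2,\ D_4$ |
| $D_6\times D_6\times A_1^4$ | $(D_6)(A_2A_1)(A_1^4)$; $\ (D_4A_1)(X)(A_1^4)$ with $X=A_4,\ A_2^2$ |
| $D_8\times D_4^2$ | $(X)(D_4^2)$ with $X=A_1^5,\ A_2A_1^3,\ D_4A_1,\ D_5,\ D_4$ |

At rank 13, either the coranks in the two $E_8$'s are 1 and 2, or the parent has only $A$ and $D$ components. In both cases $H\le9$, which satisfies (4.1) even for $p=19$. At rank 12 we have $H\le16$ and $p\ge29$. At rank 11 we have $H\le27$ and $p=43$.

There remain $A_4^3A_1$, $A_8A_2^2A_1$ and $A_3A_2^5$, together with $A_2^3A_1^7$ from §5.2. For these we give Wilson lines in $E_8\oplus E_8$ explicitly.

The extended $E_8$ diagram is the chain $1,3,4,5,6,7,8,0$, with node 2 attached to node 4. For nonnegative integers $s_i$, put

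$$s_0=n-(2s_1+3s_2+4s_3+6s_4+5s_5+4s_6+3s_7+2s_8).$$

If $s_0\ge0$, the Wilson line $\sum s_i\omega_i/n$ preserves exactly the subdiagram on the nodes with $s_i=0$. The products $\omega_i\cdot\omega_j$ are the entries of the inverse Cartan matrix.

**$A_4^3A_1=(A_4^2)(A_4A_1)$.** Take $y_2=0$ and

$$y_1=\Big(\frac{\omega_5}{5}\,;\ \frac{\omega_5+2\omega_7+2\omega_8}{17}\Big).$$

The numerators have norms 20 and 136. So $\frac{85}2y_1^2=34+20$, and the level is $(85,1)$.

**$A_8A_2^2A_1=(A_8)(A_2^2A_1)$.** Take $y_2=0$ and

$$y_1=\Big(\frac{\omega_2}{3}\,;\ \frac{\omega_4+\omega_7+3\omega_8}{33}\Big).$$

The numerators have norms 8 and 132. So $\frac{99}2y_1^2=44+6$, and the level is $(99,1)$.

**$A_3A_2^5=(A_2^4)(A_3A_2)$.** The sublattice $A_2^4\subset E_8$ has quotient $\mathbb Z_3^2$. It is therefore cut out by two Wilson lines $b_1,b_2\in(A_2^4)^*$. They have level $(3,3)$, because $3b\in A_2^4$ and $\frac32b^2\in\mathbb Z$ for every $b$ in this dual lattice. Take $y_2=(b_2;0)$ and

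$$y_1=\Big(b_1\,;\ \frac{3\omega_1+\omega_5+2\omega_8}{39}\Big).$$

The numerator has norm $156=4\cdot39$, so the level is $(39,3)$.

**$A_2^3A_1^7=(A_2^3A_1)(A_1^6)$.** Use $D_8^+$ coordinates in the second factor. Take $y_2=(0;\,0^4,(\frac12)^4)$ and

$$y_1=\Big(\frac{3\omega_4+\omega_7}{21}\,;\ 1,0,\tfrac37,\tfrac37,0,0,\tfrac37,\tfrac37\Big).$$

The first factor has $s_0=0$ and leaves $A_2^3A_1$. In the second, with $\epsilon_i$ the coordinate vectors, the surviving roots up to sign are

$$\epsilon_1\pm\epsilon_2,\qquad \epsilon_3-\epsilon_4,\qquad \epsilon_5\pm\epsilon_6,\qquad \epsilon_7-\epsilon_8 .$$

The numerator has norm 348, so $21y_1^2=\frac{116}7+\frac{255}7=53$. Also $y_2^2=1$ and $y_1\cdot y_2=\frac37$. The level is $(42,2)$.

All four levels belong to (3.4).
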